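\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{Sharp regularity conditions for the equality of permutation entropy and Kolmogorov-Sinai entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Kolmogorov-Sinai entropy of a continuous interval map is at most its permutation entropy. We determine how regular the map has to be
for equality to hold, with no assumption on intervals of monotonicity. A modulus of continuity of the derivative guarantees equality for all invariant
measures if and only if it is a H\"older modulus. In particular, equality holds for all $C^{1+\alpha}$ maps and fails for a $C^1$ map with an ergodic
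measure. A modulus of continuity of the map itself guarantees equality for all absolutely continuous invariant measures if and only if it is a
Lipschitz modulus. We also show that the topological permutation entropy of a continuous interval map exceeds the topological entropy by at most a
universal constant.
\end{abstract}

\section{Introduction}

The complexity of a dynamical system can be measured by the information needed to describe its long orbits. For the Kolmogorov-Sinai entropy (see
\cite{Walters}) an orbit is described by the sets of a partition that it visits, and all finite partitions have to be taken into account. For the
permutation entropy of Bandt and Pompe \cite{BP} it is described by the order of its points on the real line, which can be read directly from data.
This makes it important to know when the two quantities agree.

Bandt et al.~\cite{BKP} proved that they agree for piecewise monotone interval maps. They obtained a corresponding statement for the topological
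entropy, which by Misiurewicz \cite{Mis} does not extend to all continuous maps. Keller and Sinn \cite{KS} described the Kolmogorov-Sinai entropy of
ergodic systems and of continuous systems on compact sets by ordinal partitions (see Antoniouk et al.~\cite{AKM} for a generalization). They concluded
that it is bounded by the permutation entropy and asked under which assumptions equality holds. Gutjahr and Keller \cite{GK19} proved equality for
aperiodic maps with a countable partition into monotonicity intervals, provided that this partition has finite entropy.

When the survey \cite{GK20} was written, no system with different entropies was known. Recently, Maga and Szepessy \cite{MS} have shown that a generic
continuous map preserving Lebesgue measure has lower permutation entropy $0$ and upper permutation entropy $\infty$. They have also constructed a
discontinuous, non-ergodic map of zero Kolmogorov-Sinai entropy whose lower permutation entropy is infinite. These results do not decide the question
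for Lipschitz, $C^1$ or $C^\infty$ maps.

Here we locate the boundary between equality and inequality in terms of regularity. Theorem \ref{smooth} says that equality holds for every invariant
measure of every map with H\"older continuous derivative, and that each non-H\"older modulus of continuity of the derivative admits an ergodic
counterexample, even for the lower permutation entropy. Theorem \ref{acim} says that equality holds for every absolutely continuous invariant measure of
every Lipschitz map, and that each non-Lipschitz modulus admits a counterexample. Note that a Lipschitz map need not be monotone on any interval. Both
results use Theorem \ref{count}, which bounds the number of ordinal patterns of a continuous map by means of its topological entropy alone.

\paragraph{Ordinal patterns.} Throughout, $I$ is a compact interval of length $|I|>0$ and $f:I\to I$ is continuous. For $x\in I$ we write
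$x_j=f^{\circ j}(x)$ for the $j$-th iterate.

\begin{defi}
The {\em ordinal pattern of order $d$} of $x$ is the set of pairs $(l,k)$ with $0\le l<k\le d$ and $x_k\le x_l$. We denote by $\cP_d$ the partition of
$I$ according to these patterns, and by $N_d(Y)$ the number of patterns of order $d$ of the points of $Y\subset I$.
\end{defi}

This is the partition used in \cite{KS}. The {\em gaps} of a finite nonempty set $Z\subset\R$ are the bounded components of $\R\setminus Z$. Let
$\Gamma(Z)$ be the product of their lengths. If a point $z$ has distance $r>0$ from $Z$, then
\begin{equation}\label{gap}
\tfrac r2\,\Gamma(Z)\le\Gamma(Z\cup\{z\})\le r\,\Gamma(Z),
\end{equation}
since $z$ either creates a new gap of length $r$ or splits a gap of length $g\ge2r$ into parts of lengths $r$ and $g-r$.

\paragraph{Measures and entropies.} Invariant measures are Borel probability measures. We call such a measure {\em aperiodic} if the periodic points
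form a null set. We write $H$ for the Shannon entropy, $h_\mu(f,\mathcal A)$ for the entropy rate of a partition $\mathcal A$, and $h_\mu(f)$ and
$\htop(f)$ for the Kolmogorov-Sinai and the topological entropy. Standard facts on these notions are taken from \cite{Walters}.

\begin{defi}
The {\em permutation entropy} and the {\em lower permutation entropy} of $f$ with respect to an invariant measure $\mu$ are
\[
h^*_\mu(f)=\limsup_{d\to\infty}\frac1d H(\cP_d),\qquad \underline h^*_\mu(f)=\liminf_{d\to\infty}\frac1d H(\cP_d).
\]
\end{defi}

By \cite[Th.~6]{KS} one has $h_\mu(f)=\sup_d h_\mu(f,\cP_d)$. As $\cP_{d+n}$ refines $\bigvee_{j<n}f^{-\circ j}(\cP_d)$, this gives
\begin{equation}\label{lower}
h_\mu(f)\le\underline h^*_\mu(f)\le h^*_\mu(f).
\end{equation}
So $h^*_\mu(f)\le h_\mu(f)$ already implies that $H(\cP_d)/d$ converges to $h_\mu(f)$.

\paragraph{Moduli of continuity.} A {\em modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty[$ that vanishes exactly at
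$0$. Then $\omega(t)/t$ is nonincreasing. A function $u$ is {\em $\omega$-continuous} if $|u(x)-u(y)|\le c\,\omega(|x-y|)$ for some constant $c$ and all
$x,y$.

\section{Counting ordinal patterns}

Since there are $(d+1)!$ patterns of order $d$, a set of small measure could in principle carry most of the entropy of $\cP_d$. We first exclude this
for maps of finite topological entropy, in particular for Lipschitz maps. The idea is to realize each pattern by many Lipschitz orbits and to compare
volumes.

\begin{theo}\label{count}
Let $f:I\to I$ be continuous with $h=\htop(f)<\infty$. Then for all $d\in\mathbb N$,
\[
N_d(I)\le(d+1)^4\,(109\,e^{h})^d .
\]
\end{theo}

\begin{proof}
Let $N'_d$ be the number of patterns of points with distinct $x_0,\ldots,x_d$, where $N'_0=1$. If the first repetition in an orbit is $x_{k+1}=x_i$
with $i\le k$, then all its patterns are determined by $i$ and the order of $x_0,\ldots,x_k$. Hence $N_d(I)\le\sum_{k=0}^d(k+1)N'_k$. As $40e<109$, it
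suffices to show
\begin{equation}\label{nprime}
N'_d\le d^2(20eL)^d\quad\mbox{for all $d\ge1$ and }L>2e^h.
\end{equation}
Fix $x$ with distinct $x_0,\ldots,x_d$, and let $G_1,\ldots,G_d$ be the gaps of these points from left to right. For a positive vector $g\in\R^d$, let
$y(g)=(y_0,\ldots,y_d)$ be the vector with $y_0=0$ that is ordered like $(x_0,\ldots,x_d)$ and has gap lengths $g_1,\ldots,g_d$.

{\em Step 1: a transition matrix.} Let $F_a$ be the open, possibly empty, interval between the images of the endpoints of $G_a$. By the Intermediate
Value Theorem there is a map $s_a:F_a\to G_a$ with $f\circ s_a={\rm id}$. Let $E_0$ consist of one point of each gap, chosen outside the forward orbit
of $x$, and let $E_{n+1}=\bigcup_a s_a(E_n\cap F_a)$. No $E_n$ meets the orbit of $x$.

A point of $E_n$ is determined by the gaps that it visits at the times $0,\ldots,n$. If $\mathcal U$ is a finite open cover of $I$ whose members meet
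at most two gaps each, then a member of $\bigvee_{j=0}^nf^{-\circ j}(\mathcal U)$ therefore contains at most $2^{n+1}$ points of $E_n$. Since $L>2e^h$,
the measure
\[
\nu=\sum_{n\ge0}L^{-n}\sum_{z\in E_n}\delta_z
\]
is finite. By construction, $\nu(G_a)>0$ and $\nu(F_a)\le L\,\nu(G_a)$. So the nonnegative matrix $A$ with entries
$A_{ab}=\nu(F_a\cap G_b)/\nu(G_b)$ has spectral radius at most $L$.

Let $i,j<d$, and let $G_b$ lie between $x_{i+1}$ and $x_{j+1}$. The intervals $F_a$ with $G_a$ between $x_i$ and $x_j$ cover $G_b$ up to points of the
orbit of $x$. Thus the sum of $A_{ab}$ over these $a$ is at least $1$. Consequently, if $Ag\le Kg$ componentwise, then $y=y(g)$ satisfies
\begin{equation}\label{lip}
|y_{i+1}-y_{j+1}|\le K|y_i-y_j|\quad\mbox{for }0\le i,j<d.
\end{equation}

{\em Step 2: gaps that are not too short.} Let $g=(2L\,{\rm Id}-A)^{-1}(1,\ldots,1)^T$. The Neumann series gives $g_a\ge1/(2L)$, and we have
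$Ag\le2Lg$. The bound on the spectral radius gives $|\det(2L\,{\rm Id}-A)|\ge L^d$.

Call a $0$-$1$ vector an interval vector if its ones, if any, are consecutive. Each row of $A$ is a convex combination of interval vectors, and the rows
of ${\rm Id}$ are interval vectors. A matrix whose rows are interval vectors has all minors in $\{0,\pm1\}$ (see \cite[\S19.3]{Schrijver}). By
multilinearity, the minors of order $d-1$ of $2L\,{\rm Id}-A$ are at most $(2L+1)^{d-1}$ in absolute value. Cramer's rule yields
$g_a\le d(2L+1)^{d-1}L^{-d}$. Since $L>2$, we get $\max g_a/\min g_a\le d(5/2)^d$. We rescale $g$ such that $\sum_a g_a=1$. Then
\[
g_a\ge\gamma:=d^{-2}(2/5)^d\quad\mbox{for all }a.
\]

{\em Step 3: volumes.} Put $K=2eL$ and $y_0=0$. Let $\Omega$ be the set of $(y_1,\ldots,y_d)$ such that $y_0,\ldots,y_d$ are distinct, $|y_1|\le e$,
and (\ref{lip}) holds. This set does not depend on $x$. Let
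\[
r_j=\min_{i<j}|y_j-y_i|,\qquad w(y)=(r_1r_2\cdots r_{d-1})^{-1}.
\]
Given $y_1,\ldots,y_j$, condition (\ref{lip}) confines $y_{j+1}$ to an interval of length $2Kr_j$. Integrating successively over $y_d,\ldots,y_1$, we
obtain $\int_\Omega w\le2e(2K)^{d-1}\le(2K)^d$.

By Step 1, the set $B=\{y(g')\,|\,g_a\le g'_a\le eg_a\mbox{ for all }a\}$ is contained in $\Omega$. On $B$, (\ref{gap}) gives
$\prod_a g'_a\ge2^{-d}r_1\cdots r_d$, and $r_d\ge\gamma$. Hence $w\ge\gamma2^{-d}/\prod_a g'_a$. The linear map $g'\mapsto(y_1,\ldots,y_d)$ and its
inverse have integer coefficients, so they preserve volume. Therefore
\[
\int_Bw\ge\gamma2^{-d}\prod_{a=1}^d\int_{g_a}^{eg_a}\frac{dt}t=\gamma2^{-d}.
\]
Different patterns give disjoint sets $B$. Thus $N'_d\,\gamma2^{-d}\le(2K)^d$, which is (\ref{nprime}).
\end{proof}

Together with (\ref{lower}) and the variational principle, the theorem shows that the discrepancy found by Misiurewicz \cite{Mis} is uniformly bounded.

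\begin{cor}\label{top}
For each continuous map $f:I\to I$,
\[
\htop(f)\le\liminf_{d\to\infty}\frac{\ln N_d(I)}d\le\limsup_{d\to\infty}\frac{\ln N_d(I)}d\le\htop(f)+\ln109 .
\]
\end{cor}

We will use Theorem \ref{count} in the following form.

\begin{lem}\label{reduce}
Let $f:I\to I$ be Lipschitz and let $\mu$ be invariant.
\begin{enumerate}
\item[(i)] If $\mu=\sum_ip_i\mu_i$ is a finite convex combination of invariant measures, then $h^*_\mu(f)\le\sum_ip_ih^*_{\mu_i}(f)$ and
$h_\mu(f)=\sum_ip_ih_{\mu_i}(f)$.
\item[(ii)] If $\mu(Y_d)\to1$, then $h^*_\mu(f)\le\limsup_d\frac1d\ln N_d(Y_d)$.
\item[(iii)] If almost every point is periodic, then $h^*_\mu(f)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The entropy of a mixture of $s$ distributions differs from the mean of their entropies by at most $\ln s$. This gives (i). Statement (ii) follows from
Theorem \ref{count} and
\[
H(\cP_d)\le\ln2+\ln N_d(Y_d)+\mu(I\setminus Y_d)\ln N_d(I).
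\]
For (iii), let $Y_d$ be the set of points of period at most $p=\lfloor\sqrt d\rfloor$. Then $N_d(Y_d)\le p\cdot p!$, and (ii) applies.
\end{proof}

\section{Differentiable maps}

For $C^1$ maps, an aperiodic ergodic measure has nonnegative Lyapunov exponent (Przytycki \cite{Prz}, Rivera-Letelier \cite[Prop.~A.1]{RL}). We need a
version for Lipschitz maps that also controls close returns. Let
\[
D_\delta(x)=\sup_{0<|y-x|\le\delta}\frac{|f(y)-f(x)|}{|y-x|},\qquad R_d(x)=\min_{1\le k\le d}|x_k-x|,
\]
and $\varphi_d=\ln R_d\circ f-\ln R_d$. We use the following standard fact for a measurable function $u$ that is finite almost everywhere:
\begin{equation}\label{cob}
\mbox{if $u\circ f-u$ is bounded above or below, then }\int(u\circ f-u)\,d\mu=0.
\end{equation}
Indeed, the Birkhoff averages $(u(x_n)-u(x))/n$ tend to $0$ in measure.

\begin{lem}\label{lyap}
Let $f:I\to I$ have Lipschitz constant $L\ge2$, let $\mu$ be invariant and aperiodic, and let $f$ be differentiable $\mu$-almost everywhere. Then
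$\ln|f'|$ is integrable, $\ln D_\delta\to\ln|f'|$ in $L^1(\mu)$ for $\delta\to0$, and
\[
\chi(x):=\lim_{n\to\infty}\frac1n\sum_{j<n}\ln|f'(x_j)|\ge0\quad\mbox{almost everywhere}.
\]
If $\int\ln|f'|\,d\mu=0$, then $\chi=0$ almost everywhere and $\varphi_d\to\ln|f'|$ in $L^1(\mu)$.
\end{lem}

\begin{proof}
Almost everywhere we have $R_d>0$ and, by Poincar\'e recurrence, $R_d\to0$. Applying $f$ to the pair of points that realizes $R_d(x)$ gives
$\varphi_d(x)\le\ln D_{R_d(x)}(x)\le\ln L$. So $\int\varphi_d\,d\mu=0$ by (\ref{cob}), and $\limsup_d\varphi_d\le\ln|f'|$. Fatou's Lemma yields
$\int\ln|f'|\,d\mu\ge0$, and $\ln|f'|$ is integrable. The same inequality for the restrictions of $\mu$ to invariant sets shows $\chi\ge0$.

The functions $\ln D_\delta-\ln|f'|$ and $(\varphi_d-\ln|f'|)^+$ lie between $0$ and $\ln L-\ln|f'|$ and tend to $0$ almost everywhere, hence in $L^1$.
If $\int\ln|f'|\,d\mu=0$, then $\chi$ and $\varphi_d-\ln|f'|$ have integral $0$, and the last assertion follows.
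\end{proof}

\begin{theo}\label{smooth}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Suppose that $\omega(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$. Then each differentiable interval map $f$ with $\omega$-continuous
derivative and each invariant measure $\mu$ satisfy
\[
\lim_{d\to\infty}\frac1dH(\cP_d)=h_\mu(f).
\]
\item[(ii)] Otherwise there are a differentiable interval map $f$ with $\omega$-continuous derivative and an ergodic invariant measure $\mu$ such that
\[
h_\mu(f)=0\quad\mbox{and}\quad\underline h^*_\mu(f)\ge\frac{\ln2}{64}.
\]
\end{enumerate}
\end{theo}

\begin{proof}[Proof of (i)]
By Lemma \ref{reduce} we may assume that $\mu$ is aperiodic. By Lemma \ref{lyap}, the components of $\{f'\ne0\}$ form a countable partition
$\mathcal M$ of a set of full measure, and $\kappa(x)=\min\{k\in\mathbb N\,|\,|f'(x)|>2^{-k}\}$ is integrable. In particular, the distribution of
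$\kappa$ has finite entropy $H(\kappa)$. Since $f'$ is $\alpha$-H\"older, a component meeting $\{\kappa=k\}$ has length at least a constant times
$2^{-k/\alpha}$. So there are at most $c\,2^{k/\alpha}$ such components, and
\[
H(\mathcal M)\le H(\kappa)+\ln c+\frac{\ln2}\alpha\int\kappa\,d\mu<\infty .
\]

Let $\mathcal A_n$ be a partition of $I$ into $2^n$ intervals of equal length, and let $\mathcal C=\mathcal M\vee\mathcal A_n$. Suppose that the members
of $\mathcal C$ containing $x_0,\ldots,x_d$ are known. If $x_l$ and $x_k$ lie in different members, their order is known. If not, it is determined by
the order of $x_{l+1}$ and $x_{k+1}$. So the pattern is determined by comparing $x_d$ with those earlier points that lie in the same member. This gives
\[
H(\cP_d)\le H\Big(\bigvee_{j=0}^df^{-\circ j}(\mathcal C)\Big)+\ln2\sum_{k=1}^d\sum_{A\in\mathcal A_n}\mu(A\cap f^{-\circ k}(A)).
\]
Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition. As $H(\mathcal C)<\infty$, we have $h_\mu(f,\mathcal C)\le h_\mu(f)$, and the Ergodic Theorem
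yields
\[
h^*_\mu(f)\le h_\mu(f)+\ln2\int\sum_{A\in\mathcal A_n}\nu(A)^2\,d\tau(\nu).
\]
Almost every $\nu$ is non-atomic, so the integral tends to $0$ for $n\to\infty$. Now use (\ref{lower}).
\end{proof}

\begin{proof}[Proof of (ii)]
We realize a factor of the dyadic odometer by a map with infinitely many affine branches. The branches of level $k$ are visited about once in $q_k$
steps, and their number is exponential in $q_k$. The order of the visits is periodic, but it is indistinguishable from a random order until level $k+1$
takes over.

{\em Step 1: parameters.} For each $\eta>0$ there are infinitely many powers $q$ of two with $\omega(2^{-q})\ge2^{-\eta q}$. Otherwise, for each small
$t$ we could choose a power $q$ of two with $2^{-2q}<t\le2^{-q}$ and obtain $\omega(t)\le2^{-\eta q}\le t^{\eta/2}$.

Let $q_0=M_0=1$ and $\delta_0=2$. We can thus successively choose powers of two $q_1<q_2<\ldots$ such that, with
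\[
M_k=2^{q_k/8},\qquad b_k=M_kq_k,\qquad\delta_k=2^{-q_k/2^{k+3}},
\]
the following holds for all $k\ge1$:
\begin{equation}\label{par}
\delta_k\le\omega(2^{-q_k}),\quad q_k\ge2^{k+5},\quad q_{k+1}\ge2b_k,\quad q_{k+2}\ge q_{k+1}2^{q_{k+1}b_{k+1}/32}.
\end{equation}

{\em Step 2: letters and words.} Let $k\ge1$. Since $M_k!\ge M_k^{M_k/2}=2^{b_k/16}$, there is a set $\Pi_k$ of exactly $2^{b_k/16}$ permutations of
$1,\ldots,M_k$. We define labels $a_k:q_k\Z\to\{1,\ldots,M_k\}$. On the first half of each {\em period} $[iq_{k+1},(i+1)q_{k+1}[$, $i\in\Z$, let
$a_k=1$. Divide the second half into intervals of length $b_k$, called {\em $k$-segments}. Each $k$-segment contains $M_k$ multiples of $q_k$, and we
label them by a permutation from $\Pi_k$.

There are $2^{q_{k+1}/32}$ ways of labelling one period in this manner. We label the successive periods according to a de Bruijn sequence of order
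$b_{k+1}$ over these possibilities. This is a sequence of period $2^{q_{k+1}b_{k+1}/32}$ in which each word of length $b_{k+1}$ starts exactly once per
cycle. By (\ref{par}), $a_k(z)$ depends only on $z$ modulo $q_{k+2}$. So $a_k$ is defined on all multiples of $q_k$ in the ring $\Z_2$ of dyadic
integers. Let $a_0=1$.

The {\em level} of $z\in\Z_2\setminus\{0\}$ is the largest $k$ such that $q_k$ divides $z$. To such $z$ we assign the {\em letter}
$\sigma(z)=(k,a_k(z))$ of level $k$. Let $w_0$ be the empty word and $w_k=\sigma(1)\sigma(2)\cdots\sigma(q_k/2-1)$ for $k\ge1$. Then
\begin{equation}\label{follow}
\sigma(z+1)\cdots\sigma(z+q_k/2-1)=w_k\quad\mbox{whenever $q_k$ divides }z.
\end{equation}
Indeed, for $1\le j<q_k/2$ the numbers $j$ and $z+j$ have the same level $i<k$. If $i\le k-2$, their labels agree by periodicity. If $i=k-1$, both
labels are $1$.

Call a word {\em complete} if each of its letters is directly followed, within the word, by $w_i$, where $i$ is the level of the letter. Suffixes of
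complete words are complete. By (\ref{follow}), the word $\sigma(z)\cdots\sigma(z+n-1)$ is complete if its levels are at most $k$ and $q_k$ divides
$z+n$. In particular, each $w_k$ is complete.

{\em Step 3: the branches.} By recursion on $k$ we define intervals $C_k\subset[0,1]$ and increasing affine bijections $\psi_{(k,a)}$ from $C_k$ onto
\[
B_{(k,a)}=2^{-k-1}+[(2a-2)t_k,(2a-1)t_k],\qquad a=1,\ldots,M_k,
\]
where $t_k=|C_k|/\delta_k$. We start with $C_0=[0,1]$, so $B_{(0,1)}=[\frac12,1]$.

Suppose that the levels below $k$ have been treated. For a complete word $v=v_1\cdots v_n$ with these levels, the composition
$\psi_v=\psi_{v_1}\circ\cdots\circ\psi_{v_n}$ is defined on $[0,1]$ and maps it into itself. This follows by induction on $n$: we have $v=v_1w_iv'$ with
$i$ the level of $v_1$ and $v'$ complete, and $\psi_{w_i}\circ\psi_{v'}$ has values in $\psi_{w_i}([0,1])=C_i$. We put
\[
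C_k=\psi_{w_k}([0,1]).
\]
Since $w_k$ is $w_{k-1}$ followed by a complete word, $C_k\subset C_{k-1}$.

A letter of level $i$ multiplies lengths by $1/\delta_i$. With $p=q_k/2$, the word $w_k$ has at least $p-1-p/q_1\ge\frac78p$ letters of level $0$ and at
most $p/q_i$ letters of level $i\ge1$. As $\sum_{i\ge1}2^{-i-3}=\frac18$, we obtain
\[
2^{-q_k/2}\le|C_k|\le2^{-3q_k/8},\qquad2^{-q_k}\le t_k\le2^{-5q_k/16}.
\]
Hence $2M_kt_k\le2^{1-3q_k/16}\le2^{-k-2}$. So the intervals $B_{(k,a)}$ are disjoint subsets of $]0,1]$, and those of level $k$ have distance at least
$2^{-k-3}$ from those of higher levels.

{\em Step 4: the map.} On $B_{(k,a)}$ let $f=\psi_{(k,a)}^{-1}$, which has slope $\delta_k$. Let $]u,v[$ be a component of the rest of $]0,1]$, and let
$\ell=v-u$. We claim that the slopes at $u$ and $v$ and the quotient $|f(v)-f(u)|/\ell$ are at most $c\,\omega(\ell)$, with $c$ independent of the
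component.

Between two intervals of level $k$ we have $\ell=t_k$, and all three numbers equal $\delta_k\le\omega(2^{-q_k})\le\omega(\ell)$. Between the levels $k+1$
and $k\ge1$ we have $\ell\ge2^{-k-3}\ge2^{-q_k}$, so both slopes are at most $\omega(\ell)$. Here $|f(v)-f(u)|\le|C_k|\le\ell^2$, and
$\ell\le\omega(\ell)/\omega(1)$. The one remaining component only affects $c$. This proves the claim.

On $[u,v]$ let $f$ be the cubic polynomial with the given values and slopes at the endpoints. Then $|f''|\le c'\omega(\ell)/\ell$ with a uniform constant
$c'$. By concavity, $|f'(x)-f'(y)|\le c'\omega(|x-y|)$ for $x,y\in[u,v]$. If $x$ and $y$ lie in intervals $B$ of levels $k>l\ge1$, then
\[
|f'(x)-f'(y)|\le\max\{\delta_k,\delta_l\}\le\omega(2^{-q_l})\le\omega(|x-y|).
\]
For $k>l=0$ we have $|x-y|\ge\frac18$, and for $k=l$ the slopes agree. Any other pair $x<y$ is reduced to these cases by inserting the first and the
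last point of $[x,y]$ that lie in an interval $B$. So $f'$ is $\omega$-continuous on $]0,1]$, and $f$ extends to $[0,1]$ with this property.

Put $f(x)=f(0)+f'(0)\sin x$ for $x<0$ and $f(x)=1+2\sin(x-1)$ for $x>1$. We restrict $f$ to a compact interval $I$ containing $[0,1]$ and $f(\R)$.

{\em Step 5: the measure.} For $z\in\Z_2\setminus\Z$, let $n_k$ be the least $n\ge0$ such that $q_k$ divides $z+n$. Then $n_k\to\infty$, and the words
$W_k(z)=\sigma(z)\cdots\sigma(z+n_k-1)$ are complete. The intervals $\psi_{W_k(z)}([0,1])$ are nested, so
\[
\Phi(z)=\lim_{k\to\infty}\psi_{W_k(z)}(0)
\]
exists and is a Borel function of $z$. For large $k$ we have $W_k(z)=\sigma(z)W_k(z+1)$. Therefore
\[
\Phi(z)\in B_{\sigma(z)}\quad\mbox{and}\quad f(\Phi(z))=\Phi(z+1).
\]
Let $\mu$ be the image of the Haar measure under $\Phi$. As a factor of the odometer $z\mapsto z+1$, the system $(f,\mu)$ is ergodic and has entropy $0$.

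{\em Step 6: the patterns.} Let $d\ge2b_1$, and choose $k$ with $2b_k\le d<2b_{k+1}$. Let $z$ be distributed according to the Haar measure, and
condition on $z$ modulo $q_{k+1}$. This fixes the positions of the $k$-segments contained in the window $z,z+1,\ldots,z+d$. The window meets at most
$d/q_{k+1}+2\le b_{k+1}$ periods, and its starting place in the de Bruijn sequence is still uniformly distributed. Hence the permutations on these
segments are independent and uniformly distributed on $\Pi_k$.

All multiples of $q_k$ in a $k$-segment have level exactly $k$, and the intervals $B_{(k,a)}$ are ordered like their labels. So the pattern of order $d$
of $\Phi(z)$ determines all these permutations. The initial points of $k$-segments have density $1/(2b_k)$. Thus the expected number of $k$-segments in
the window is $(d+2-b_k)/(2b_k)\ge d/(4b_k)$, and
\[
H(\cP_d)\ge\frac d{4b_k}\,\ln\#\Pi_k=\frac{\ln2}{64}\,d.\qedhere
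\]
\end{proof}

\noindent{\it Remarks:}\\
1. In the proof of (i), the estimate of $H(\mathcal M)$ is of the type used by Ma\~n\'e \cite{Mane}; for interval maps compare Delplanque \cite{Del}. The
step from $H(\mathcal M)<\infty$ to equality is due to Gutjahr and Keller \cite{GK19}. We have included a short form of it because our partition covers
$I$ only up to a null set.\\
2. Flat oscillations followed by a long stretch of expansion are a familiar source of examples in the entropy theory of finitely smooth maps (see,
e.g., \cite{DN}). In (ii) infinitely many such oscillations are visited by a single ergodic measure of zero entropy.

\section{Absolutely continuous measures}

For a Lipschitz map there may be no monotonicity intervals to work with, and by Theorem \ref{smooth} differentiability alone does not give equality. We
therefore compare both entropies with the Lyapunov exponent. The cases of positive and of zero entropy need different arguments. In the first case,
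orbits do not return exponentially close to themselves.

\begin{lem}\label{positive}
In the situation of Lemma \ref{lyap}, let almost all ergodic components of $\mu$ have positive entropy. Then $h^*_\mu(f)\le\int\ln|f'|\,d\mu$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{return}
\mu(R_d\le e^{-\epsilon d})\to0\quad\mbox{for each }\epsilon>0.
\end{equation}
For this we may assume, by dominated convergence, that $\mu$ is ergodic. Choose a finite partition $\mathcal A$ into intervals with
$h_\mu(f,\mathcal A)>0$ such that the distribution function of $\mu$ has a finite derivative at each division point. This is possible because
Lebesgue almost all points have the latter property.

Let $n=\lfloor\epsilon d/(2\ln L)\rfloor$. If $|x_k-x|\le e^{-\epsilon d}$ with $1\le k\le d$, then $|x_{k+j}-x_j|\le e^{-\epsilon d/2}$ for
$0\le j\le n$. Outside a set of measure $O(de^{-\epsilon d/2})$, none of $x_0,\ldots,x_n$ is that close to a division point. Then the
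$\mathcal A$-name of length $n$ of $x$ recurs at time $k\le d$. By the theorem of Ornstein and Weiss (\cite{OW}, see \cite[\S II.5]{Shields}), the first
recurrence time $T_n\ge1$ of this name satisfies $\frac1n\ln T_n\to h_\mu(f,\mathcal A)$ almost everywhere. This proves (\ref{return}).

We return to the given $\mu$. If two of the points $x_0,\ldots,x_d$ have distance at most $e^{-\epsilon d}$, then $R_d(x_t)\le e^{-\epsilon d/2}$ for at
least $n+1$ times $t\in\{0,\ldots,d+n\}$. By Markov's inequality and (\ref{return}), this event has measure at most
\[
\frac{d+n+1}{n+1}\,\mu(R_d\le e^{-\epsilon d/2})\to0 .
\]

By Lemma \ref{reduce} (i), applied to finitely many invariant sets on which $\chi$ is nearly constant, it suffices to show $h^*_\mu(f)\le\lambda$ when
$0\le\chi\le\lambda$ almost everywhere. Put $\delta=e^{-\epsilon d}/2$. Let $Y_d$ be the set of $x$ such that $x_0,\ldots,x_d$ have mutual distances
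greater than $2\delta$ and
\[
\prod_{j<t}D_\delta(x_j)\le e^{(\lambda+\epsilon)d}\quad\mbox{for all }t\le d.
\]
By the above and Lemma \ref{lyap}, $\mu(Y_d)\to1$. If $x\in Y_d$ and $|y-x|\le\delta e^{-(\lambda+\epsilon)d}$, induction gives
$|y_t-x_t|\le|y-x|\prod_{j<t}D_\delta(x_j)\le\delta$ for $t\le d$. So $x$ and $y$ have the same pattern. Hence
$N_d(Y_d)\le2|I|e^{(\lambda+2\epsilon)d}+1$. Apply Lemma \ref{reduce} (ii) and let $\epsilon\to0$.
\end{proof}

For zero entropy, (\ref{return}) is not available, and we count the patterns combinatorially. For a vector $v=(v_1,\ldots,v_m)$ of distinct reals let
\[
Q(v)=\frac{\prod_{i<m}|v_{i+1}-v_i|}{\Gamma(\{v_1,\ldots,v_m\})}.
\]
The {\em type} of $v$ is the permutation $\pi$ for which $\pi(i)$ is the rank of $v_i$. Let $Q_\pi$ be the infimum of $Q(v)$ over all $v$ of type $\pi$.
A {\em block} of $\pi$ is a set $W$ of consecutive indices with consecutive ranks. We write $\pi|W$ for the type of $(v_i)_{i\in W}$, and $\pi/W$ for the
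permutation obtained by contracting $W$ to one element. A permutation is {\em simple} if it has no block with $1<\#W<m$. The decomposition into simple
permutations used below is standard (see \cite{AA}).

\begin{lem}\label{static}
For each permutation $\pi$ and each block $W$ we have $Q_\pi\ge1$ and $Q_\pi\ge Q_{\pi|W}\,Q_{\pi/W}$. There is a universal constant $C$ such that for
all $m$ and $T\geq1$, at most $C^mT^5$ permutations of $m$ elements satisfy $Q_\pi\le T$.
\end{lem}

\begin{proof}
Let $v$ have type $\pi$ and gap lengths $g_1,\ldots,g_{m-1}$, from left to right. For $t>0$, the gaps longer than $t$ divide the set of entries into
{\em clusters}, and the steps with $|v_{i+1}-v_i|>t$ divide the sequence $v$ into {\em pieces}. We have
\begin{equation}\label{layer}
\ln Q(v)=\int_0^\infty\big(\#\mbox{pieces}-\#\mbox{clusters}\big)\,\frac{dt}t .
\end{equation}
Each piece lies in one cluster, so $Q(v)\ge1$. Next, collapse the convex hull of $\{v_i\,|\,i\in W\}$ to a point, translating the entries to its right.
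This gives a vector $v'$ of type $\pi/W$. The gaps of $v$ are those of $v'$ together with those of $(v_i)_{i\in W}$, and no step has become longer. This
proves the second inequality. The counting statement is proved in three steps.

{\em Step 1: a fixed set of entries.} For a set $Z$ of $m$ reals, let $\Sigma(Z)$ be the sum of $Q(v)^{-2}$ over all enumerations $v$ of $Z$. We claim
that $\Sigma(Z)\le27^m$. For $m\ge2$, fix an endpoint $z$ of a shortest gap, of length $g$. Let $v'$ arise from $v$ by deleting $z$. Let $z'$ be a
neighbour of $z$ in the sequence $v$ with $|z-z'|$ minimal, and let $k\ge1$ be the distance between the ranks of $z$ and $z'$. By the triangle inequality,
the product of the steps of $v$ is at least $|z-z'|/2\ge kg/2$ times that of $v'$. With (\ref{gap}) we get $Q(v)\ge\frac k2Q(v')$. Given $v'$ and $k$,
there are at most four possibilities for $v$. Hence
\[
\Sigma(Z)\le16\sum_{k\ge1}k^{-2}\,\Sigma(Z\setminus\{z\})\le27\,\Sigma(Z\setminus\{z\}),
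\]
and the claim follows.

{\em Step 2: simple permutations.} Let $m\geq2$, let $\pi$ be simple, and let $Q(v)\le T$. A cluster consisting of one piece is a block. So the integrand
in (\ref{layer}) is at least the number of clusters with more than one and fewer than $m$ points. If exactly one of $g_a,g_{a+1}$ exceeds $t$, the point
between these gaps is an end of such a cluster. Integrating over $t$, we obtain
\[
\sum_a|\log_2g_{a+1}-\log_2g_a|\le2\log_2T.
\]
Normalize $g_1=1$ and put $c_a=\lfloor\log_2g_a\rfloor$. Then $\sum_a|c_{a+1}-c_a|\le m+2\log_2T$. At most $4^m2^s$ vectors in $\Z^m$ have
$\ell^1$-norm at most $s$, so there are at most $8^mT^2$ sequences $(c_a)$. Replacing each $g_a$ by $2^{c_a}$ increases $Q$ by a factor of at most $2^m$.
By Step 1, each sequence $(c_a)$ thus accounts for at most $27^m(2^mT)^2$ permutations.

So at most $864^mT^4$ simple permutations satisfy $Q_\pi<T$. Summing over the ranges $2^k\le Q_\pi<2^{k+1}$, we see that the sum of $Q_\pi^{-5}$ over the
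simple permutations of $m$ elements is at most $32\cdot864^m\le C_1^m$, with a universal constant $C_1$.

{\em Step 3: all permutations.} If $W$ is a minimal block with at least two elements, then $\pi|W$ is simple. Contracting such blocks repeatedly encodes
$\pi$ by a plane rooted tree with $m$ leaves and fewer than $2m$ edges, in which each inner vertex carries a simple permutation of its children. By the
second inequality of the lemma, $Q_\pi$ is at least the product of the corresponding numbers for these simple permutations. There are at most $16^m$
trees, so $\sum_\pi Q_\pi^{-5}\le(16C_1^2)^m$. This gives the assertion with $C=16C_1^2$.
\end{proof}

\begin{lem}\label{zero}
In the situation of Lemma \ref{lyap}, let $h_\mu(f)=\int\ln|f'|\,d\mu=0$. Then $h^*_\mu(f)=0$.
\end{lem}

\begin{proof}
For almost every $x$ all iterates are distinct. Write $S=\{x_0,\ldots,x_{d-1}\}$ as $\{u_1<\ldots<u_d\}$, let $v_i=f(u_i)$, and let $\pi$ be the type of
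$v$. The pattern of order $d$ of $x$ is determined by $\pi$ and the ranks of $x_0$ and $x_d$ in $\{x_0,\ldots,x_d\}$. Cut $1,\ldots,d$ between $i$ and
$i+1$ whenever $|\pi(i+1)-\pi(i)|\ne1$. This gives $m$ blocks, on each of which $\pi$ is monotone. We show that $\frac1d\ln Q(v)$ and $\frac md$ tend to
$0$ in measure.

{\em Step 1: the size of $Q(v)$.} We have
\[
1\le Q(v)=\frac{\Gamma(S)}{\Gamma(f(S))}\ \prod_{i<d}\frac{|v_{i+1}-v_i|}{u_{i+1}-u_i}.
\]
Let $\delta=d^{-1/2}$. Each quotient in the product is at most $L$, and with at most $|I|\sqrt d$ exceptions the $i$-th quotient is at most
$D_\delta(u_i)$. With $\theta=\ln L-\ln|f'|\ge0$, the logarithm of the product is therefore at most
\[
\sum_{j<d}\ln D_\delta(x_j)+\sum_{j\in E}\theta(x_j),
\]
where $E$ is a set of at most $|I|\sqrt d+1$ times, including the one belonging to $u_d$. By Lemma \ref{lyap}, the first sum is $o(d)$ in measure. So is
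the second, because $\theta$ is integrable and the sum is at most $K\,\#E+\sum_{j<d}(\theta(x_j)-K)^+$ for each $K>0$.

The distance of $x_0$ from $f(S)$ is $R_d(x)$. The distance of $x_d$ from $S$ is $|x_d-x_t|\ge R_d(x_t)$ for some $t<d$. Applying (\ref{gap}) twice to
$S\cup\{x_d\}=f(S)\cup\{x_0\}$, we get
\[
\ln\frac{\Gamma(S)}{\Gamma(f(S))}\le\ln\frac{2R_d(x)}{R_d(x_t)}\le\ln2+\max_{s<d}\Big|\sum_{j<s}\varphi_d(x_j)\Big|.
\]
The right side is $o(d)$ in measure, since $\varphi_d\to\ln|f'|$ in $L^1$ and $\chi=0$.

{\em Step 2: the number of blocks.} Since $h_\mu(f)=0$, each Borel set agrees up to a null set with the preimage of a Borel set (see
\cite[Cor.~4.14.3]{Walters}). So $f$ is injective on a set of full measure. Moreover, $f'\ne0$ almost everywhere. Given $\eta>0$, we can thus choose a
compact set $G$ with $\mu(G)>1-\eta$ and a number $\beta>0$ such that $f$ is injective on $G$ and $(f(y)-f(z))/(y-z)$ has the sign of $f'(z)$ whenever
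$z\in G$ and $0<|y-z|\le\beta$. Then $f$ is strictly monotone on each subset of $G$ of diameter at most $\beta$. By compactness there is $\beta'>0$ such
that $y,z\in G$ and $|f(y)-f(z)|\le L\beta'$ imply $|y-z|\le\beta$.

Let $b=\#(S\setminus G)$. All but at most $2b+|I|/\beta'$ indices $i<d$ satisfy $u_i,u_{i+1}\in G$ and $u_{i+1}-u_i\le\beta'$. For such $i$, no $v_l$
with $u_l\in G$ lies strictly between $v_i$ and $v_{i+1}$. Otherwise $\{u_i,u_{i+1},u_l\}$ would have diameter at most $\beta$, and $u_l$ would lie
between $u_i$ and $u_{i+1}$. So these indices give distinct gaps of $f(S\cap G)$, and at most $b$ of these gaps contain a point of $f(S)$. Hence
$m\le3b+|I|/\beta'+1$. As $\int b\,d\mu\le\eta d$ and $\eta$ is arbitrary, $m/d\to0$ in measure.

{\em Step 3: counting.} For $\epsilon>0$, the set $Y_d$ on which $Q_\pi\le e^{\epsilon d}$ and $m\le\epsilon d$ has measure tending to $1$. The
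permutation $\pi$ is determined by its $m$ monotone blocks, their directions, and the permutation $\pi'$ obtained by contracting them. By Lemma
\ref{static} we have $Q_{\pi'}\le Q_\pi$ and
\[
N_d(Y_d)\le(d+1)^2\sum_{m\le\epsilon d}\binom dm(2C)^me^{5\epsilon d}.
\]
The exponential growth rate of the right side tends to $0$ with $\epsilon$. Lemma \ref{reduce} (ii) completes the proof.
\end{proof}

\begin{theo}\label{acim}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Suppose that $\omega(t)=O(t)$ as $t\to0$. Then each $\omega$-continuous (that is, Lipschitz) interval map $f$ and each absolutely continuous
invariant measure $\mu$ satisfy
\[
\lim_{d\to\infty}\frac1dH(\cP_d)=h_\mu(f).
\]
\item[(ii)] Otherwise there are an $\omega$-continuous interval map $f$ and an absolutely continuous invariant measure $\mu$ with $h_\mu(f)=0$ and
$\underline h^*_\mu(f)=\infty$.
\end{enumerate}
\end{theo}

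\begin{proof}
(i) Restrictions of $\mu$ to invariant sets are absolutely continuous. By Lemma \ref{reduce} we may therefore assume that $\mu$ is aperiodic, and that
either $h_\mu(f)=0$ or almost all ergodic components have positive entropy. A Lipschitz map is differentiable Lebesgue almost everywhere, so Lemma
\ref{lyap} applies. We need Rokhlin's inequality
\begin{equation}\label{rokhlin}
\int\ln|f'|\,d\mu\le h_\mu(f),
\end{equation}
and recall its proof in the present setting.

Let $\varrho$ be the density of $\mu$ and let $\mathcal F$ be the $\sigma$-algebra of preimages of Borel sets. The set where $f'$ exists and is nonzero
has full measure. It is a disjoint union of Borel sets $E_1,E_2,\ldots$ on each of which $f$ is injective. By the change of variables formula,
$\mu(E_i\,|\,\mathcal F)=\varrho/(|f'|\cdot\varrho\circ f)$ almost everywhere on $E_i$. Thus
\[
J=\ln|f'|+\ln\varrho\circ f-\ln\varrho
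\]
is nonnegative. So $\ln\varrho\circ f-\ln\varrho\ge-\ln L$, and (\ref{cob}) gives $\int J\,d\mu=\int\ln|f'|\,d\mu$. For the partition $\mathcal E_n$ into
$E_1,\ldots,E_n$ and the rest,
\[
\int_{E_1\cup\ldots\cup E_n}J\,d\mu\le H(\mathcal E_n\,|\,\mathcal F)\le h_\mu(f,\mathcal E_n)\le h_\mu(f).
\]
Letting $n\to\infty$ gives (\ref{rokhlin}).

If the components have positive entropy, Lemma \ref{positive} and (\ref{rokhlin}) show $h^*_\mu(f)\le h_\mu(f)$. If $h_\mu(f)=0$, then
$\int\ln|f'|\,d\mu=0$ by (\ref{rokhlin}) and Lemma \ref{lyap}, and Lemma \ref{zero} shows $h^*_\mu(f)=0$. Now use (\ref{lower}).

(ii) We adapt the construction with cyclic permutations of Maga and Szepessy \cite[\S3.1]{MS}, making it continuous and placing it on very short
intervals. Let $n_k=2^{4^k}$ and $I_k=[2^{-k},2^{-k+1}]$ for $k\ge1$. Since $\omega(t)/t\to\infty$ for $t\to0$, we can divide $I_k$ into {\em cells} of
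equal length $t_k$ such that $\omega(t_k)\ge n_kt_k$ and the number of cells is a multiple of $(n_k-1)!$.

Divide each cell into $2n_k+1$ equal closed intervals. Let $f$ permute the $n_k$ even-numbered intervals cyclically by translations, using each of the
$(n_k-1)!$ cycles in equally many cells. Let $f$ fix $0$ and the endpoints of the cells, and interpolate affinely on the odd-numbered intervals. The
function $u=f-{\rm id}$ vanishes at the endpoints of each cell, and within a cell
\[
|u(x)-u(y)|\le(2n_k+2)|x-y|\le3\,\omega(|x-y|).
\]
So $u$, and hence $f$, is $\omega$-continuous on $[0,1]$.

Let $\mu$ distribute the mass $2^{-k}$ uniformly on the even-numbered intervals in $I_k$. This measure is invariant, absolutely continuous and carried by
periodic points, so $h_\mu(f)=0$. Conditioned on $I_k$, all orders of $x_0,\ldots,x_{n_k-1}$ are equally likely. For $k\ge2$ and $n_{k-1}\le d<n_k$ it
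follows that
\[
\frac1dH(\cP_d)\ge\frac{2^{-k}}d\ln(d+1)!\ge2^{-k-1}\ln n_{k-1}=2^{k-3}\ln2,
\]
which tends to infinity.
\end{proof}

Theorems \ref{smooth} and \ref{acim} answer the question of \cite{KS} for interval maps as far as moduli of continuity are concerned. They also show that
neither hypothesis of Theorem \ref{acim} (i) can be dropped. The map of Theorem \ref{smooth} (ii) is Lipschitz, so its ergodic measure cannot be
absolutely continuous, and by Corollary \ref{top} its permutation entropy is finite.

Some questions remain open. We have not optimized the constant $\ln109$ in Corollary \ref{top} and do not know its best value. The measure in Theorem
\ref{acim} (ii) is not ergodic, and we do not know whether an ergodic one exists for every non-Lipschitz modulus. Finally, all our arguments use the order
of the state space itself, so they do not cover ordinal patterns of observables of multidimensional systems.

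\end{document}
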